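\documentclass[amssymb,pre,aps,notitlepage,onecolumn]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,bm}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\be}{{\bm e}}
\newcommand{\bet}{{\bm \eta}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{When Borwein integrals outlast the causality bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borwein integrals keep a constant value as factors are added, and then drop.
Majumdar and Trizac explained this in any dimension by causality: after a flat first
step of range $R$, a random walk making $N$ further steps of range $a$ keeps its
density at the origin as long as $Na<R$. We determine the optimal threshold over all
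first steps of range $R$. For identically distributed symmetric steps, it is
asymptotically $Nv<R$ with $v=\sigma\sqrt{2/(1-m)}$, where $\sigma^2$ is the variance
per coordinate and $m$ is the infimum of the characteristic function. An exponentially
small ripple on the flat step prolongs the exact identity by a factor $a/v>1$, which is
at least $\sqrt{d/2}$ in dimension $d$, and no first step achieves a larger factor.
The same threshold holds for unbounded steps, where causality says nothing. Two
families with arbitrary unequal amplitudes are also solved.
\end{abstract}

\maketitle

{\em Introduction}. Euler's polynomial $n^2+n+41$ returns a prime for
$n=0,1,\ldots,39$. Forty successes in a row are persuasive, and yet the next value is
$41^2$. Such a run raises two questions: why does it stop, and could it have been made
longer?

We ask the second question about the integrals of D.~Borwein and J.~M.~Borwein
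\cite{BoBo01},
\beq
I_n=\int_{-\infty}^\infty \prod_{j=1}^n \sinc\Big(\frac{k}{2j-1}\Big)\,dk ,
\qquad \sinc k=\frac{\sin k}{k},
\eeq
which equal $\pi$ up to $n=7$ and are smaller afterwards. Majumdar and Trizac
\cite{MT19} gave a general answer to the first. Let $\phi_1,\ldots,\phi_N$ be the
characteristic functions of random steps in $\mathbb R^d$ with ranges
$a_1,\ldots,a_N$. With $k=|\bk|$, their main identity is
\beq
\int_{\mathbb R^d}\frac{J_{d/2}(Rk)}{k^{d/2}}\prod_{n=1}^N\phi_n(\bk)\,d^d\bk
=\Big(\frac{2\pi}{R}\Big)^{d/2}
\qquad\text{provided}\quad \sum_{n=1}^N a_n<R .
\label{eq:MT}
\eeq
The Bessel factor describes a first step that fills a ball of radius $R$ uniformly, and
the integral measures the density of walkers at the origin. This density cannot change
before ``messengers'' from the boundary have had time to arrive.

The same condition runs through the related literature. The longer patterns of
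Refs.~\cite{Schm14,Basel14} come from cosine factors that enlarge $R$. The evaluation of
integrals of many Bessel functions by a Lauricella series \cite{SrEx79}, recently
revisited in \cite{MaSh26}, assumes that one amplitude exceeds the sum of the others.
Past the threshold, exact values are known for sinc products \cite{BoBo01,CaCa24}, but
they describe how the pattern fails.

The failure can nevertheless be postponed without enlarging the ball. For instance
\cite{note8},
\beq
\int_{-\infty}^\infty\Big[\sinc k+\frac{982}{315315}\cos k\Big]
\prod_{j=2}^n\sinc\Big(\frac{k}{2j-1}\Big)\,dk=\pi
\qquad\text{for } 2\le n\le 8 ,
\label{eq:eight}
\eeq
although the bracket is still the Fourier transform of a positive measure on $[-1,1]$.
Here a single step is gained. We show below that for identical steps the gain is
proportional to $R$, and we find its optimal value. The main text gives the results and
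the inequality on which they rest. The remaining proofs are in the supplemental material
(Secs.~I--VII).

\medskip
{\em A finite world that looks infinite}. Let the first step have a density $f$ supported
in $|\bx|\le R$. It is followed by independent symmetric steps $\bet_1,\ldots,\bet_N$.
Write $\rho_n$ for the law of $\bet_1+\cdots+\bet_n$, with $\rho_0=\delta_0$, and
$\hat g(\bk)=\int e^{i\bk\cdot\bx}dg$. After $n$ of these steps, the density at the
origin is \cite{noteconv}
\beq
p_n(0)=\int f\,d\rho_n=\int\frac{d^d\bk}{(2\pi)^d}\,\hat f(\bk)\prod_{j=1}^n\phi_j(\bk).
\eeq
We speak of a {\em plateau of length $N$} if $p_0(0)=p_1(0)=\cdots=p_N(0)>0$. Let $R_N$ be
the infimum of the radii $R$ for which some continuous probability density $f$ gives such
a plateau. Causality gives $R_N\le\sum a_n$.

For the flat first step, $p_n(0)/p_0(0)=\Prob(|\bet_1+\cdots+\bet_n|\le R)$. Its plateau
therefore ends as soon as the walk can leave the ball, and any improvement of
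\eqref{eq:MT} must modify the first factor. Once this is allowed, the causality bound is
essentially never optimal. Whatever the amplitudes,
\beq
R_N<\sum_{n=1}^N a_n
\label{eq:strict}
\eeq
as soon as $\rho_N$ gives no mass to the sphere of radius $\sum a_n$ (Sec.~I). The
question is how large the gap is.

\medskip
{\em The speed of the message}. Take the steps to be identically distributed, with
characteristic function $\phi$, and assume the following.
\begin{quote}
(H) The step is symmetric, its covariance matrix is $\sigma^2$ times the identity, and
$\phi^q$ is integrable for some even integer $q$ \cite{noteH}.
\end{quote}
The step need not be bounded. Under (H), $\phi$ tends to $0$ at infinity, so that
$m=\inf_{\bk}\phi(\bk)\le 0$. Our main result is
\beq
\boxed{\ \lim_{N\to\infty}\frac{R_N}{N}=v,\qquad v=\sigma\sqrt{\frac{2}{1-m}}\ }
\label{eq:main}
\eeq
in the following precise form.

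\smallskip
{\bf Result A.} {\em Assume {\rm (H)}.
{\rm (i)} If $w>v$ and $N$ is large enough, some smooth probability density supported in
$|\bx|\le wN$ gives a plateau of length $N$.
{\rm (ii)} If $w<v$ and $N$ is large enough, no first step supported in $|\bx|\le wN$,
with or without a density, makes $p_q(0),\ldots,p_N(0)$ all equal.}

\smallskip
For bounded steps the required change of the flat step is minute, and the right-hand side
of \eqref{eq:MT} is kept exactly.

\smallskip
{\bf Result B.} {\em Assume {\rm (H)} and $|\bet|\le a$. There is a constant $C$,
depending only on $a$, $q$ and the law of the step, with the following property. Let
$R>vN$, put $\Delta=\min(R-vN,\,vN/2)$, and suppose that
\beq
\delta=C\,N^{2q+d+1}\exp\Big(-\frac{\Delta^2}{2vaN}\Big)<1 .
\label{eq:delta}
\eeq
Then there is a smooth even function $h$, supported in $|\bx|<R$, with $|h|\le\delta$ and
$h(0)=\int h=0$, such that}
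\beq
\int_{\mathbb R^d}\Big[\frac{J_{d/2}(Rk)}{k^{d/2}}+\frac{\hat h(\bk)}{(2\pi R)^{d/2}}\Big]
\phi(\bk)^n\,d^d\bk=\Big(\frac{2\pi}{R}\Big)^{d/2},\qquad n=0,1,\ldots,N .
\label{eq:ripple}
\eeq

The first step is now the flat density multiplied by $1+h$. The condition $R>aN$ of
\eqref{eq:MT} is replaced by $R>vN+O(\sqrt{N\log N})$. For $R=wN$ with $w>v$, the ripple
$h$ is exponentially small in $N$. By Result A(ii), no ripple of any size that keeps the
density nonnegative works for $w<v$. Moreover $v<a$ always holds \cite{noteBern}.

To see where $v$ comes from, rescale $\phi$ so that its values span the interval from
$-1$ to $1$:
\beq
u(\bk)=1-c\,[1-\phi(\bk)]=\cos\theta(\bk),\qquad c=\frac{2}{1-m},\qquad v^2=c\,\sigma^2,
\label{eq:u}
\eeq
with $0\le\theta\le\pi$. The plateau condition is linear, so it extends to every signed
combination $g$ of $\rho_0,\ldots,\rho_N$. These are the measures with $\hat g=P(u)$, where
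$P$ is a real polynomial of degree at most $N$. In the Chebyshev basis they are
superpositions of $\cos n\theta(\bk)$ with $n\le N$, that is, of {\em waves} with
dispersion relation $\theta(\bk)$. This passage from walks to waves goes back to Carne
\cite{Carne85}; see also \cite{BeLi22,ApMi24}. Since $\theta\simeq vk$ at small $k$, long
waves travel at speed $v$.

The essential point is that no other wave is faster:
\beq
|\nabla u|^2\le v^2\,(1-u^2),\qquad\text{that is,}\qquad|\nabla\theta|\le v .
\label{eq:speed}
\eeq
The proof uses only the symmetry of the step, the bound $\phi\ge m$, and
$\langle(\be\cdot\bet)^2\rangle\le\sigma^2$ for unit vectors $\be$. Restrict $u$ to a line
$\bk=\bk_0+t\be$, and put $\xi=\be\cdot\bet$ and $\psi=\bk\cdot\bet$. Then
$1-u=c\langle1-\cos\psi\rangle$, $u'=-c\langle\xi\sin\psi\rangle$ and
$u''=-c\langle\xi^2\cos\psi\rangle$. Since $\sin^2\psi=(1-\cos\psi)(1+\cos\psi)$, the
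Cauchy--Schwarz inequality gives
\beq
u'^2\le(1-u)(v^2-u'').
\eeq
Now introduce the energy $H=u'^2-v^2(1-u^2)$, a device familiar from gradient estimates
\cite{Modica85}. It satisfies
\beq
H\le-(1-u)(u''+v^2u),\qquad H'=2u'(u''+v^2u).
\eeq
Suppose that $H(0)>0$. Then $u'(0)\ne0$, and we orient the line so that $u'(0)<0$. As long
as $H>0$, the derivative $u'$ cannot vanish and $u''+v^2u<0$, so that $H'>0$. Hence
$H\ge H(0)$ and $u'\le-\sqrt{H(0)}$ for all $t>0$. This contradicts $u\ge-1$, and proves
\eqref{eq:speed}.

Result A can now be understood. If $R>vN$, every wave $g$ stays almost entirely inside the
ball, and its small leak can be compensated by a ripple (Secs.~II, III and V). If $R<vN$,
long waves can be assembled into a $g$ that is positive throughout the ball and has
negative total mass. No positive first step is compatible with such a $g$ (Sec.~IV).

\medskip
{\em One dimensional illustrations}. For uniform steps, $\phi=\sinc(ak)$,
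$\sigma^2=a^2/3$ and $m\simeq-0.2172$. Thus $v\simeq0.740\,a$, and the pattern can last
$35\%$ longer than causality suggests. For triangular steps,
$\phi=2(1-\cos ak)/(ak)^2$, $\sigma^2=a^2/6$ and $m=0$, so that the gain is exactly a
factor $\sqrt3$.

Steps with density $e^{-|x|}/2$ have $\phi=1/(1+k^2)$ and $v=2$. Messengers now arrive at
once, and yet a plateau can be written explicitly. Let $x_j$ and $w_j$ be the nodes and
weights of the $M$-point Gauss--Laguerre rule. Then
\beq
\int_{-\infty}^\infty\frac{\sum_{j=1}^M w_je^{x_j}\cos(kx_j)}{(1+k^2)^n}\,dk=
\begin{cases}
\pi, & 1\le n\le 2M,\\[1mm]
\pi\Big[1-\dfrac{(M!)^2}{4^M(2M)!}\Big], & n=2M+1 .
\end{cases}
\label{eq:laguerre}
\eeq
Indeed, the left-hand side is $2\pi\sum_j w_je^{x_j}\rho_n(x_j)$. For $x>0$,
$e^x\rho_n(x)$ is a polynomial of degree $n-1$ with leading coefficient $2^{-n}/(n-1)!$.
The rule is exact up to degree $2M-1$, and falls short by $(M!)^2$ on $x^{2M}$. Its largest
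node is asymptotic to $4M$ \cite{Szego}, which is $vN$ for $N=2M$. This example therefore
attains the optimal speed.

\medskip
{\em Higher dimensions}. For Pearson steps of fixed length $a$, one has $\sigma^2=a^2/d$.
In the plane, $m=\min J_0\simeq-0.4028$ and $v\simeq0.844\,a$. For steps uniform in a disc,
$\sigma^2=a^2/4$, $m\simeq-0.1323$ and $v\simeq0.665\,a$. In general $d\sigma^2\le a^2$ and
$m\le0$, so that
\beq
\frac av\ \ge\ \sqrt{\frac d2}
\eeq
for every step of range $a$ that obeys (H). The factor by which \eqref{eq:ripple} outlasts
\eqref{eq:MT} thus grows without bound with the dimension. Gaussian steps, to which
\eqref{eq:MT} does not apply, have $v=\sqrt2\,\sigma$ for all $d$.

\medskip
{\em When the amplitudes differ}. Two families can be solved for arbitrary amplitudes.
\begin{itemize}
\item[(E)] On the line, step $n$ has density $e^{-|x|/b_n}/(2b_n)$. Put $U_N=R_N$.
\item[(G)] In the plane, step $n$ is an isotropic Gaussian of variance $\sigma_n^2>0$ per
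coordinate. Put $b_n=\sigma_1^2+\cdots+\sigma_n^2$ and $U_N=R_N^2/2$.
\end{itemize}

{\bf Result C.} {\em In both cases, for every $N$ and all amplitudes,
\beq
U_N\le 2\sum_{n=1}^N b_n+5\Big(\sum_{n=1}^N b_n^3\Big)^{1/3}.
\label{eq:unequal}
\eeq
Moreover $U_N/(2\sum b_n)\to1$ whenever $\max b_n/\sum b_n\to0$.}

\smallskip
In case (E), the individual speeds $2b_n$ add up, as the ranges do in \eqref{eq:MT}. In
case (G), $R_N\sim2[\sum_n(N+1-n)\sigma_n^2]^{1/2}$, which depends on the order of the
steps. No additive rule can therefore hold in general. Both cases reduce to sums of
exponentials (Sec.~VI). For related bounds on the extreme zeros of orthogonal exponential
sums, see \cite{BEZ94}.

\medskip
{\em Conclusion and discussion}. Causality tells when the boundary can first be felt at the
origin. Equation \eqref{eq:main} tells when it can no longer be concealed. The second time
is fixed by the variance of the step and the lowest value of its characteristic function,
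and the range plays no part. Finite variance does matter. For symmetric L\'evy flights with
$1-\phi(\bk)\sim\mathrm{const}\times k^\alpha$, $0<\alpha<2$, and $\phi^q$ integrable, the
same arguments give
\beq
C_1N^{2/\alpha}\le R_N\le C_2N^{2/\alpha}
\label{eq:levy}
\eeq
for large $N$, with positive constants $C_1$ and $C_2$ (Sec.~VII).

Several questions remain. The ripple in \eqref{eq:ripple} is obtained by duality, and we
have no closed form for it. We have not treated asymmetric steps. For unequal amplitudes
outside the families (E) and (G), including the original sequence $1/(2j-1)$, we have the
strict inequality \eqref{eq:strict} but no sharp threshold.

\bigskip
\begin{center}{\bf SUPPLEMENTAL MATERIAL}\end{center}

Throughout, $V$ is the real span of $\rho_0,\ldots,\rho_N$, $|g|$ is the total variation
measure of $g$, and $\|\hat g\|=\sup_{\bk\in\mathbb R^d}|\hat g(\bk)|$. For identical steps,
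$\hat g=P(u)$ and $\|\hat g\|=\|P\|$, the maximum of $|P|$ on $[-1,1]$. The letter $C$
denotes constants that may change from line to line. We put
$\|\omega\|_A=(2\pi)^{-d}\int|\hat\omega|$. This norm is invariant under translations and
dilations, and
\beq
\Big|\int\omega(\bx)\,e^{i\bk\cdot\bx}\,dg\Big|\le\|\omega\|_A\,\|\hat g\| .
\label{eq:wiener}
\eeq
We use three classical inequalities for polynomials of degree at most $N$ \cite{BoEr95}.
Markov's inequality is $\|P'\|\le N^2\|P\|$. Bernstein's inequality is
$\sqrt{1-u^2}\,|P'(u)|\le N\|P\|$ on $[-1,1]$. Bernstein's ellipse lemma states that, for
complex $\zeta$ and $s\ge0$,
\beq
\tfrac12\big(|\zeta-1|+|\zeta+1|\big)\le\cosh s
\quad\Longrightarrow\quad|P(\zeta)|\le e^{Ns}\|P\| .
\label{eq:ellipse}
\eeq

\section{Compensating a small leak}

The following is a standard duality argument from the theory of moments \cite{KaSt66}.

\smallskip
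{\bf Lemma 1.} {\em Let $g\mapsto\mu_g$ be a linear map from a finite-dimensional real
vector space to the finite real measures on an open set $\Omega$. Let $\Lambda$ be a linear
form with $|\Lambda(g)|\le\delta'|\mu_g|(\Omega)$ for all $g$. For every $\delta>\delta'$
there is $h\in C_c^\infty(\Omega)$ with $|h|\le\delta$ and $\Lambda(g)=\int h\,d\mu_g$ for
all $g$.}

{\em Proof.} The forms $g\mapsto\int h\,d\mu_g$, with $h\in C_c^\infty(\Omega)$ and
$|h|\le1$, make up a symmetric convex set $K$ whose support function is $|\mu_g|(\Omega)$.
Hence $\Lambda\in\delta'\overline K$. Since $0$ lies in the relative interior of $K$, we
have $\delta'\overline K\subset\delta K$. $\square$

\smallskip
{\bf Lemma 2.} {\em Let $\chi$ be continuous with $0\le\chi\le1$. Suppose that, for some
$\epsilon<1/2$,
\beq
\sup_{\bk}\Big|\int(1-\chi)\,e^{i\bk\cdot\bx}\,dg\Big|\le\epsilon\,\|\hat g\|
\qquad\text{for all }g\in V .
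\label{eq:leak}
\eeq
Then there is a smooth $h$ such that $f=\chi(1+h)$ is nonnegative and $\int f\,dg=\int dg$
for all $g\in V$.}

{\em Proof.} By \eqref{eq:leak}, $\int\chi\,d|g|\ge(1-\epsilon)\|\hat g\|$. Apply Lemma 1
with $\mu_g=\chi g$, $\Lambda(g)=\int(1-\chi)\,dg$, $\delta'=\epsilon/(1-\epsilon)$ and
$\delta=1$. $\square$

\smallskip
If $\chi$ is supported in $|\bx|\le R$, normalizing $f$ gives a plateau, so that $R_N\le R$.
Estimates of the type \eqref{eq:leak} are analogous to the restricted range inequalities for
weighted polynomials \cite{MhSa85}.

To obtain \eqref{eq:strict}, let $A=\sum a_n$. Take $\chi=1$ for $|\bx|\le A-2r$ and $\chi=0$
for $|\bx|\ge A-r$. As $r\to0$, $\int(1-\chi)\,d\rho_n\to0$ for each $n\le N$. Since $V$ has
finite dimension, \eqref{eq:leak} holds for small $r$.

\section{Complex wave vectors}

{\bf Lemma 3.} {\em Let $\bet$ be symmetric, with $\phi\ge m$ and
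$\langle(\be\cdot\bet)^2\rangle\le\sigma^2$ for all unit vectors $\be$. Define $u$ and $v$ by
\eqref{eq:u}, and suppose that $|\bet|\le a$ with $a\ge v$. If $\deg P\le N$ and
$|\by|=\lambda\le1/(2a)$, then for all real $\bk$}
\beq
|P(u(\bk+i\by))|\le\|P\|\,\exp\big[Nv\lambda\,(1+a\lambda/2)\big].
\eeq

{\em Proof.} Put $\beta=v^2\lambda^2$ and $\tau=a\lambda$, so that $\beta\le\tau^2\le1/4$.
Write $u=u(\bk)$. Expanding $e^{-\by\cdot\bet}$ to second order gives
$u(\bk+i\by)=X_1+iX_2+E$, with $X_1$ real, $X_2=\by\cdot\nabla u$, and
\[
|X_1-u|\le\frac\beta2,\qquad X_2^2\le\beta(1-u^2),\qquad
|E|\le\frac{c\,e^{\tau}}6\langle|\by\cdot\bet|^3\rangle\le0.3\,\beta\tau .
\]
The second bound is \eqref{eq:speed}. Let $S=(1-\beta)^{-1/2}$, which satisfies
$1+\beta/2\le S\le1+\beta/2+\beta^2/2$. Then $S\pm X_1\ge1\pm u\ge0$, and so
\[
X_2^2\le\beta\,(S^2-X_1^2)=(S^2-1)(1-X_1^2/S^2).
\]
Thus $X_1+iX_2$ lies in the ellipse with foci $\pm1$ and semi-major axis $S$. The function
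$\frac12(|\zeta-1|+|\zeta+1|)$ is $1$-Lipschitz, so its value at $\zeta=u(\bk+i\by)$ is at
most
\[
1+\frac\beta2+\frac{\beta^2}2+0.3\,\beta\tau\ \le\
1+\frac\beta2\Big(1+\frac\tau2\Big)^2\ \le\ \cosh\big[v\lambda(1+\tau/2)\big].
\]
Here we used $\beta^2/2\le\beta\tau^2/2\le\beta\tau^2/8+3\beta\tau/16$. Now apply
\eqref{eq:ellipse}. $\square$

\section{Proof of Result A(i)}

Let $r=(w-v)/4$. Choose a smooth $\chi_0$ with $0\le\chi_0\le1$, equal to $1$ for
$|\bz|\le v+3r$ and to $0$ for $|\bz|\ge w$. We verify \eqref{eq:leak} for
$\chi(\bx)=\chi_0(\bx/N)$.

{\em Truncation.} Fix $Y\ge2$, put $a=N/Y^2$, and take $N$ so large that $a\ge v$. Replace
the step by $0$ whenever it is longer than $a$. This can only increase $\phi$ and decrease
the second moments. Lemma 3 therefore applies to the truncated step, with the same $m$,
$\sigma$ and $v$. Let $\tilde u$ be the corresponding function \eqref{eq:u}, and let
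$\tilde g$ be the compactly supported measure with transform $P(\tilde u)$. We have
$|\tilde u-u|\le4\Prob(|\bet|>a)$. Markov's inequality and \eqref{eq:wiener} give
\beq
\Big|\int(1-\chi)\,e^{i\bk\cdot\bx}\,d(g-\tilde g)\Big|
\le4\,(1+\|\chi_0\|_A)\,N^2\Prob(|\bet|>a)\,\|P\| .
\label{eq:trunc}
\eeq
For fixed $Y$, the factor $N^2\Prob(|\bet|>N/Y^2)$ tends to $0$, because the variance is
finite.

{\em The truncated wave.} Take a smooth partition of unity $\sum_j\varphi(\bz-\bz_j)=1$, where
the $\bz_j$ form a lattice and $\varphi$ is supported in $|\bz|\le r$. Only the indices with
$|\bz_j|\ge v+2r$ contribute to $1-\chi_0$. For these, put $\be_j=\bz_j/|\bz_j|$ and
\[
\omega_j(\bz)=[1-\chi_0(\bz)]\,\varphi(\bz-\bz_j)\,e^{-Y\be_j\cdot\bz}.
\]
This function is supported in a ball of radius $r$, so $\|\omega_j\|_A$ is controlled by its
derivatives of order at most $d+1$. Hence
$\|\omega_j\|_A\le CY^{d+1}e^{-Y(|\bz_j|-r)}$, and
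\[
\sum_j\|\omega_j\|_A\le CY^{d+1}e^{-Y(v+r)},
\]
with $C$ independent of $Y$ and $N$. By Lemma 3 with $\lambda=Y/N$, the transform of the
measure $e^{Y\be_j\cdot\bx/N}\tilde g$ is bounded by $e^{vY+v/2}\|P\|$. Applying
\eqref{eq:wiener} to each $\omega_j(\bx/N)$ and summing, we find
\beq
\Big|\int(1-\chi)\,e^{i\bk\cdot\bx}\,d\tilde g\Big|\le CY^{d+1}e^{-rY}\|P\| .
\eeq
Choose $Y$ so that this is at most $\|P\|/5$. For all large $N$, \eqref{eq:trunc} is also at
most $\|P\|/5$. Lemma 2 then applies with $\epsilon=2/5$. $\square$

\section{Proof of Result A(ii)}

We use a local limit theorem for waves, similar in spirit to the one proved for lattice
walks in \cite{BeLi22}.

Fix $w<w'<v$. Choose a smooth radial function $G$, compactly supported in $|\bz|<v$, such
that $G>0$ for $|\bz|\le w'$ and $\int G<0$. Its rescaled marginal
$\gamma(s)=v\int G(vs,z_2,\ldots,z_d)\,dz_2\cdots dz_d$ is smooth, even and supported in
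$(-1,1)$. The function $\Gamma(t)=\int\gamma(s)e^{ist}ds$ decays rapidly, and
$\hat G(\bk)=\Gamma(vk)$.

Let $L=N-q$. Define a real polynomial $P_L$ of degree at most $L$ by
\beq
P_L(\cos\theta)=\frac1L\sum_{j\in\mathbb Z}\gamma(j/L)\cos j\theta
=\sum_{l\in\mathbb Z}\Gamma\big(L(\theta+2\pi l)\big),
\eeq
where the second equality is Poisson's summation formula. For any fixed $M$, uniformly in
$\theta\in[0,\pi]$,
\beq
P_L(\cos\theta)=\Gamma(L\theta)+O(L^{-M}),\qquad
|P_L(\cos\theta)|\le C(1+L\theta)^{-M}.
\label{eq:PL}
\eeq
Write $\phi^qP_L(u)=\sum_{n=q}^Nc_n\phi^n$, and let $g=\sum c_n\rho_n$. This measure has a
continuous density, and
\beq
L^d\,g(L\bz)=\int\frac{d^d\bk}{(2\pi)^d}\,\phi(\bk/L)^q\,P_L\big(u(\bk/L)\big)\,
e^{-i\bk\cdot\bz}.
\label{eq:llt}
\eeq
As $\bk\to0$, $\theta(\bk)\sim vk$. Also $\phi<1$ away from the origin, since otherwise $\phi$
would be periodic and could not tend to $0$. Hence $\theta(\bk)\ge C^{-1}\min(k,1)$.

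Take $M=d+1$ in \eqref{eq:PL}. The region $k>L$ contributes at most $CL^{-M}L^d\int\phi^q$ to
\eqref{eq:llt}, which tends to $0$. For $k\le L$, the product $\phi^qP_L$ is dominated by
$C(1+k)^{-M}$ and converges pointwise to $\Gamma(vk)$. Therefore $L^dg(L\bz)\to G(\bz)$
uniformly in $\bz$. Moreover $\sum c_n=P_L(1)\to\Gamma(0)=\int G<0$.

For large $N$ we thus have $g>0$ on $|\bx|\le wN$, and $\sum c_n<0$. If the first step has a
law $\nu$ supported in this ball, then $\sum c_np_n(0)=\int g\,d\nu>0$. If $p_n(0)$ had a
common value $p\ge0$ for $q\le n\le N$, the same sum would be $p\sum c_n\le0$. $\square$

\section{Proof of Result B}

If $R>aN$, take $h=0$. Otherwise $vN<R\le aN$. The exponential in \eqref{eq:delta} is at least
$e^{-N/8}$. By enlarging $C$ we may therefore assume that $N$ is so large that $R-a>qa$. Put
$\lambda=\Delta/(vaN)$, which is at most $1/(2a)$.

{\em The leak.} Let $\hat g=P(u)$. Since $0\in[m,1]$, Taylor's formula at $\phi=0$ gives
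$P(u)=T(\phi)+\phi^qQ(u)$ with $\deg T<q$. By Markov's inequality and $c\le2$, we have
$\|Q\|\le(2N^2)^q\|P\|$. The term $T(\phi)$ is the transform of a measure supported in
$|\bx|\le qa$. The other term is the transform of a continuous function $g_1$ supported in
$|\bx|\le Na$. Plancherel's formula for $\rho_{q/2}$ gives, for $|\by|=\lambda$,
\[
\int|\phi(\bk-i\by)|^q\,d^d\bk\le e^{qa\lambda}\int\phi^q\,d^d\bk\le C .
\]
Apply Fourier inversion to $e^{\by\cdot\bx}g_1(\bx)$, bound $Q$ by Lemma 3, and choose $\by$
parallel to $\bx$. This gives
\[
|g_1(\bx)|\le CN^{2q}\,\|P\|\,\exp\big[Nv\lambda(1+a\lambda/2)-\lambda|\bx|\big].
\]
For $|\bx|\ge R-a$, the exponent is at most $\frac12-\Delta^2/(2vaN)$. Integrating over the
support of $g_1$, we obtain
\beq
|g|\big(\{|\bx|\ge R-a\}\big)\le\epsilon\,\|P\|,\qquad
\epsilon=C_0N^{2q+d}\,e^{-\Delta^2/(2vaN)},
\label{eq:tail}
\eeq
with $C_0$ independent of $N$, $R$ and $P$.

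{\em The ripple.} Take $C>4C_0$ in \eqref{eq:delta}, so that $2(N+1)\epsilon<\delta<1$. Let
$B$ be the open ball of radius $R$, and let $\Sigma$ be the shell $R-a\le|\bx|<R$. Their
volumes satisfy $|B|/|\Sigma|\le R/a\le N$. For $t\in\mathbb R$, let $D$ be the total variation
of $g+t\,d^d\bx$ on $B$. By \eqref{eq:tail}, $|t|\,|\Sigma|\le D+\epsilon\|P\|$. Hence
\[
\|P\|\le|g|(\mathbb R^d)\le D+|t|\,|B|+\epsilon\|P\|\le(N+1)\,(D+\epsilon\|P\|).
\]
It follows that $\|P\|\le2(N+1)D$, and so $|g(B^c)|\le2(N+1)\epsilon D$. Lemma 1, applied to
the pairs $(g,t)$, provides $h\in C_c^\infty(B)$ with $|h|\le\delta$ and
\[
\int h\,dg+t\int h\,d^d\bx=g(B^c)\qquad\text{for all } (g,t).
\]
All these measures are even, so we may replace $h$ by its even part. Taking $g=0$ gives
$\int h=0$, and taking $g=\rho_0$ gives $h(0)=0$. Taking $g=\rho_n$ gives
$\int(\mathbf 1_B+h)\,d\rho_n=1$.

Finally, $\rho_n$ gives no mass to the boundary of $B$: it has a density if $n\ge q$, and it
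is supported inside $B$ otherwise. The convolution $(\mathbf 1_B+h)*\rho_n$ is therefore
continuous at the origin, where Fourier inversion applies. Since
$\hat{\mathbf 1}_B=(2\pi R)^{d/2}J_{d/2}(Rk)/k^{d/2}$, we obtain \eqref{eq:ripple}. $\square$

\section{Proof of Result C}

Use the variable $t=|x|$ in case (E), and $t=|\bx|^2/2$ in case (G). Lebesgue measure becomes
a multiple of $dt$ on $[0,\infty)$. The densities $\rho_1,\ldots,\rho_N$ are linearly
independent. They are combinations of the $N$ functions $t^le^{-t/b}$, where $b$ runs over the
distinct values of the $b_n$ and $l$ is less than the multiplicity of $b$. They therefore span
the same space $\mathcal E$ as these functions.

{\em Upper bound.} Let $g$ be a combination of $\delta_0$ and an element of $\mathcal E$. Its
Laplace transform $F(s)$ is a polynomial of degree at most $N$ divided by $\prod(1+b_ns)$. Put
\[
\Theta(s)=\prod_{n=1}^N\frac{1-b_ns}{1+b_ns}.
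\]
Then $F/\Theta$ is bounded and analytic for $\mathrm{Re}\,s\le0$, and $|\Theta|=1$ on the
imaginary axis. By the maximum principle, on the line $\mathrm{Re}\,s=-\lambda$ with
$0<\lambda<1/\max b_n$,
\[
|F(s)|\le|\Theta(s)|\,\|\hat g\|\le e^{\kappa}\|\hat g\|,\qquad
\kappa=2\sum_n\artanh(b_n\lambda).
\]
Let $\chi(t)$ equal $1$ up to $t_0=\kappa/\lambda$, decrease linearly to $0$ over a length
$\ell=2/\lambda$, and vanish afterwards. The function $\omega=(1-\chi)e^{-\lambda t}$ has
transform $e^{-zt_0}(1-e^{-z\ell})/(\ell z^2)$, where $z=\lambda-ik$. Hence
$\|\omega\|_A\le e^{-\kappa}(1+e^{-2})/4$. Applying \eqref{eq:wiener} to $e^{\lambda t}g$ gives
\eqref{eq:leak} in the variable $t$, with $\epsilon=(1+e^{-2})/4<1/2$. Lemma 2, applied in this
variable, yields a continuous radial first step, and
\[
U_N\le\frac2\lambda\Big[1+\sum_n\artanh(b_n\lambda)\Big].
\]
Take $\lambda=\frac12(\sum b_n^3)^{-1/3}$, and use $\artanh x\le x+x^3/2$ for $0\le x\le1/2$.
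This proves \eqref{eq:unequal}. Its last term is $o(\sum b_n)$ when $\max b_n/\sum b_n\to0$.

{\em Lower bound.} Rescale so that $\sum b_n=1$. Suppose that, along a sequence with
$\max b_n\to0$, plateaus exist within $t\le U$ for a fixed $U<2$. Each of them gives a positive
measure $\mu$ on $[0,U]$, of mass $M$ say, with $\int g\,d\mu=\int_0^\infty g\,dt$ for all
$g\in\mathcal E$. Thus
\[
W(s)=1-s\int e^{-st}\,d\mu(t)
\]
vanishes at the zeros of $\Theta$, with multiplicities. For $\mathrm{Re}\,s\ge0$ we have
$|W(s)|\le(1+M)|1+s|$. The maximum principle for the bounded analytic function
$W/[(1+s)\Theta]$ improves this to
\[
|W(s)|\le(1+M)\,|1+s|\,|\Theta(s)| .
\]
Now $\Theta(s)\to e^{-2s}$. Along a subsequence, $1/(1+M)\to\beta$, and $\mu/(1+M)$ converges
weakly to a measure $\mu_\infty$ of mass $1-\beta$ on $[0,U]$. The Laplace transform of
$\beta\,dt-\mu_\infty$ is then $O(e^{-2\,\mathrm{Re}\,s})$ for $\mathrm{Re}\,s\ge1$. By the
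Paley--Wiener theorem, this measure vanishes on $[0,2)$. Its restriction to $(U,2)$ gives
$\beta=0$. Then $\mu_\infty=0$, although its mass is $1$. This contradiction completes the
proof. $\square$

\section{L\'evy flights}

{\em Upper bound in \eqref{eq:levy}.} We have $1-\phi(\bk)\le Ck^\alpha$ for all $\bk$.
Averaging over a Gaussian $\bk$ of width $1/R$ gives
$\langle\min(1,|\bet|^2/R^2)\rangle\le CR^{-\alpha}$. Truncate the step at $a=R$, as in
Sec.~III. Take $\chi=\chi_0(\bx/R)$, where $\chi_0$ is smooth and supported in the unit ball,
with $0\le\chi_0\le1$ and $\chi_0(0)=1$. The error \eqref{eq:trunc} is at most
$CN^2R^{-\alpha}\|P\|$.

The truncated step obeys \eqref{eq:speed} with a speed $\tilde v\le CR^{1-\alpha/2}$. By
Bernstein's inequality, $|\nabla P(\tilde u)|\le N\tilde v\|P\|$. Hence
\[
\Big|\int(1-\chi)e^{i\bk\cdot\bx}d\tilde g\Big|
=\Big|\int\frac{d^d\bk'}{(2\pi)^d}\,\hat\chi_0(\bk')
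\big[P(\tilde u(\bk))-P(\tilde u(\bk-\bk'/R))\big]\Big|
\le CNR^{-\alpha/2}\|P\| .
\]
Lemma 2 applies for $R=C_2N^{2/\alpha}$ with $C_2$ large.

{\em Lower bound.} Now $\theta(\bk)\sim\kappa k^{\alpha/2}$ at the origin for some $\kappa>0$,
and $\theta\ge C^{-1}\min(k^{\alpha/2},1)$. Repeat Sec.~IV with any smooth even $\gamma$
supported in $(-1,1)$, with the length scale $L^{2/\alpha}$ in place of $L$, and with
$M>2d/\alpha$. We find that $L^{2d/\alpha}g(L^{2/\alpha}\bz)$ converges uniformly to the
continuous function $G$ with transform $\Gamma(\kappa k^{\alpha/2})$.

Choose $\Gamma(t)=\Gamma_0(\epsilon t)-2\Gamma_0(t)$, where $\Gamma_0\ge0$ is the transform of
one such $\gamma$ and $\Gamma_0(0)>0$. Then $\Gamma(0)<0$, while $G(0)>0$ for small $\epsilon$.
For large $N$, $g$ therefore has negative total mass and is positive on a ball of radius
$C_1N^{2/\alpha}$. We conclude as in Sec.~IV. $\square$

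\begin{thebibliography}{99}
\bibitem{note8} The seven uniform steps of ranges $1/3,\ldots,1/15$ reach $A=1+982/45045$. The
density $\rho$ of their sum is proportional to $(A-x)^6$ on $[A-2/15,A]$. Hence
$\pi-I_8=2\pi\int_1^A\rho=2\pi\rho(1)(A-1)/7$, which is exactly the contribution of the cosine
in \eqref{eq:eight}. For $n\le7$ the walk does not reach $x=1$, and the cosine contributes
nothing.
\bibitem{noteconv} Integrals over $\bk$ that do not converge absolutely are understood with a
factor $e^{-\epsilon k^2}$, $\epsilon\to0^+$. Fourier inversion then holds at every continuity
point of a bounded density. The same convention applies to \eqref{eq:MT}.
\bibitem{noteH} The integrability condition holds for every step with a bounded density
($q=2$), and for Pearson steps in dimension $d\ge2$. Any nondegenerate covariance matrix is
reduced to a multiple of the identity by a linear map, which replaces balls by ellipsoids.
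\end{thebibliography}

\end{document}
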